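\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\HH{\mathbb H}\def\F{\mathcal F}\def\C{\mathcal C}\def\D{\mathcal D}
\def\Lip{\mathrm{Lip}}\def\eps{\varepsilon}

\begin{document}
\title{Clark--Ocone formula for H\"older functionals of non-semimartingales, critical exponent and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how regular a path dependent random variable $F(X)$ must be in order to admit a Clark--Ocone representation by a forward integral, when $X$ need not be a semimartingale. Let $X$ be a Dirichlet process which has the quadratic variation of a reference diffusion, and whose zero quadratic variation part is $\gamma$-H\"older continuous. We prove that every $F$ of H\"older class $\alpha$ for the uniform norm is represented, with the initial value and the integrand of the reference diffusion, as soon as $\gamma(2+\alpha)>2$. The volatility may be path dependent if $0<\alpha\le1$, and is constant if $1<\alpha\le2$. No smooth solution of a path dependent partial differential equation is needed. The threshold is optimal. For the sum of a Brownian motion and an independent fractional Brownian motion of index $H>1/2$, the formula holds for all $F$ of class $\alpha$ if $H>\frac{6+\alpha}{8+4\alpha}$, and fails for some $F$ if $H<\frac{6+\alpha}{8+4\alpha}$. For Lipschitz functionals the critical index is $7/12$.
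\end{abstract}

[\textbf{2020 Math Subject Classification}:] 60H05, 60H07, 60G22, 91G20.

\section{Introduction}

We study the integral representation of functionals of a continuous process which has finite quadratic variation but is not necessarily a semimartingale. We work within the calculus via regularization of \cite{RV}. The time horizon is $T$, and continuous paths are extended by constants outside $[0,T]$.

\begin{dfn}
Let $X$ be a continuous $\R^d$-valued process and let $\xi$ have integrable paths. The \textbf{forward integral} $\int_0^\cdot\xi\cdot d^-X$ is the continuous process, if there is one, whose value at each $t$ is the limit in probability of
\[
\int_0^t\xi_s\cdot\frac{X_{s+\eps}-X_s}{\eps}\,ds,\qquad\eps\downarrow0 .
\]
The \textbf{quadratic variation} $[X]$ is defined in the same way from $\eps^{-1}\int_0^t(X_{s+\eps}-X_s)^{\otimes2}ds$. A \textbf{Dirichlet process} is the sum of a local martingale and an adapted process of zero quadratic variation.
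\end{dfn}

A main motivation of the Banach space valued calculus of Di Girolami and Russo \cite{DGR} was the following question. Suppose that $X_0=0$ and $[X]_t=t$, and let $W$ be a Brownian motion. For which functionals $F$ does one have
\begin{equation}\label{CO}
F(X)=\E F(W)+\int_0^T\xi(t,X)\,d^-X_t ,
\end{equation}
where $\xi$ is the non-anticipating functional that represents $F(W)$? In financial terms, which claims does the classical hedge replicate outside the semimartingale world?

The existing answers apply an It\^o formula, in the line of \cite{Fo}, to a smooth solution $u$ of a Kolmogorov equation. European claims are treated in \cite{SK}. Claims depending on finitely many statistics of the path are treated in \cite{BSV,CDR}. Section 6.3 of \cite{DGR} proves \eqref{CO} when a path dependent heat equation has a classical solution. Such solutions are built in \cite{DGR20} for cylindrical $F$, and for $F$ of class $C^3$ under further conditions. Related results are in \cite{CF,CR,SV}. These works allow a general finite quadratic variation process, but they need $u$ to be smooth. The $C^{0,1}$ formula of \cite{BLT} needs only a continuous vertical derivative and a technical condition. It identifies the martingale part of $u(t,X)$, but does not express the remainder as a forward integral.

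For a general Lipschitz $F$ there are three obstacles.
\begin{enumerate}
\item The function $u$ is not smooth, even for $F(x)=|x_{T/2}|$.
\item The law of $X$ may be singular to Wiener measure, while $\xi$ is a priori defined only Wiener almost everywhere.
\item Even if $\xi(t,X)$ is defined, it has no evident regularity in time, so Young integration does not apply directly.
\end{enumerate}
The standard example is the \textbf{mixed fractional Brownian motion} $X=W+B^H$, with independent summands and $H>1/2$. By \cite{Ch}, its law is equivalent to Wiener measure if $H>3/4$, and then the question reduces to the Brownian one. If $H\le3/4$, it is not a semimartingale.

We consider the processes
\[
X_t=x_0+\int_0^t\sigma(s,X)\,dW_s+A_t ,
\]
where $A$ is an arbitrary adapted process with $\gamma$-H\"older paths, $\gamma>1/2$. Theorem \ref{main} proves the Clark--Ocone formula for every $F$ of H\"older class $\alpha\in\,]0,2]$ under the condition
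\begin{equation}\label{crit}
\gamma(2+\alpha)>2 .
\end{equation}
For $\alpha>1$ we take $\sigma$ constant. The integrand is an explicit functional which depends on $F$ and $\sigma$, but not on $A$. Condition \eqref{crit} joins two classical situations: Girsanov's theorem ($\alpha=0$, $\gamma=1$) and the pathwise calculus for twice differentiable functions ($\alpha=2$, $\gamma=1/2$).

Theorem \ref{mixed} shows that the threshold cannot be lowered, and that the critical index for the mixed fractional Brownian motion is
\[
H_c(\alpha)=\frac{6+\alpha}{8+4\alpha}.
\]
It decreases from Cheridito's value $3/4$ to $1/2$, and $H_c(1)=7/12$. In particular, equality of quadratic variations is not enough for the classical hedge to replicate Lipschitz claims. We do not decide the case of equality in \eqref{crit}.

The exponent can be guessed as follows. The component of $A$ at time scale $\delta$ has amplitude $\delta^\gamma$ and slope $\delta^{\gamma-1}$. Girsanov's theorem removes it at bounded cost on an interval of length $\delta^{2-2\gamma}$. Its effect on $F$ is of order $\delta^{\gamma\alpha}$. Summing over the intervals gives $\delta^{\gamma(2+\alpha)-2}$.

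Several tools come from earlier work. Uniform closeness is combined with a change of measure in the generalized couplings of \cite{KS}. The quasimartingale property of the integrand of a Lipschitz functional goes back to Ma and Zhang \cite{MZ}; we derive a form of it by Bismut's perturbation argument \cite{Bi}. For $\alpha>1$ we use Pisier's link between uniform convexity and martingale inequalities \cite{Pi}.

Section \ref{S2} fixes the setting. Section \ref{S3} introduces the integrand and a regularization of $X$. Section \ref{S4} contains the main estimates, and Section \ref{S5} the Clark--Ocone formula. Section \ref{S6} treats the mixed fractional Brownian motion and optimality. Three technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{S2}

The space $(\Omega,\F,\P)$ carries a filtration $(\F_t)$ satisfying the usual conditions. We set $\C=C([0,T];\R^d)$, $\|x\|_t=\sup_{s\le t}|x_s|$ and $\|x\|=\|x\|_T$. The $\gamma$-H\"older seminorm of $x$ is $N_\gamma(x)$. For a process $\varphi$ we write $\|\varphi\|_\HH^2=\E\int_0^T|\varphi_t|^2dt$. Constants $C$ never depend on the approximation parameters.

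\begin{dfn}
For $0<\alpha\le1$, $\Lip^\alpha$ is the space of $F:\C\to\R$ with $|F(x)-F(y)|\le C\|x-y\|^\alpha$. For $1<\alpha\le2$, it is the space of Fr\'echet differentiable $F$ whose derivative is bounded and $(\alpha-1)$-H\"older continuous. The bounded elements form a Banach space $\Lip^\alpha_b$ for the usual norm.
\end{dfn}

We fix a Borel map $\sigma$ from $[0,T]\times\C$ to the invertible $d\times d$ matrices, such that
\[
|\sigma(t,x)|+|\sigma(t,x)^{-1}|\le K,\qquad|\sigma(t,x)-\sigma(t,y)|\le K\|x-y\|_t .
\]
Given a Brownian motion $B$, the \textbf{reference diffusion} $Y^{t,x}$ equals $x$ on $[0,t]$ and solves $dY_s=\sigma(s,Y)dB_s$ on $[t,T]$. By the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities,
\begin{equation}\label{flow}
\E\|Y^{t,x}-Y^{t,y}\|^p\le C_p\|x-y\|_t^p,\qquad\E\|Y^{t,x}-x_{\cdot\wedge t}\|^p\le C_p .
\end{equation}
For $F\in\Lip^\alpha$ we set $u(t,x)=\E F(Y^{t,x})$. This function is continuous, $u(T,\cdot)=F$, and
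\[
|u(t,x)-u(t,y)|\le C\|x-y\|_t^{\alpha\wedge1}.
\]
If an adapted process $Y$ solves the reference equation on $[s,T]$, driven by an $(\F_t)$-Brownian motion, then $u(t,Y)=\E[F(Y)|\F_t]$ for $t\ge s$.

\begin{dfn}
Let $1/2<\gamma\le1$. A continuous adapted process $X$ belongs to $\D_\gamma(\sigma)$ if
\begin{equation}\label{X}
X_t=x_0+\int_0^t\sigma(s,X)\,dW_s+A_t ,
\end{equation}
where $x_0\in\R^d$, $W$ is an $(\F_t)$-Brownian motion, $A$ is adapted, $A_0=0$ and $N_\gamma(A)<\infty$ a.s.
\end{dfn}

\begin{rem}
By L\'evy's theorem, these are the continuous Dirichlet processes started at a point, with $[X]=\int_0^\cdot\sigma\sigma^\top(s,X)ds$, whose zero quadratic variation part is $\gamma$-H\"older. No independence and no moment condition is imposed on $A$.
\end{rem}

\section{The Clark--Ocone functional}\label{S3}

\subsection{Definition and first comments}

\begin{dfn}
For $F\in\Lip^\alpha$ and $r>0$ let
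\[
z_r(t,x)=\frac1r\,\E\big[F(Y^{t,x})(B_{(t+r)\wedge T}-B_t)\big].
\]
The \textbf{Clark--Ocone functional} of $F$ is
\begin{equation}\label{xi}
\xi^F(t,x)=(\sigma(t,x)^{-1})^\top\lim_{k\to\infty}z_{2^{-k}}(t,x).
\end{equation}
We set $\xi^F(t,x)=0$ where the limit does not exist.
\end{dfn}

\begin{rem}
\begin{enumerate}
\item The functional $\xi^F$ is Borel and depends only on $x_{\cdot\wedge t}$. By \eqref{flow},
\begin{equation}\label{zr}
|z_r(t,x)-z_r(t,y)|\le Cr^{-1/2}\|x-y\|_t^{\alpha\wedge1}.
\end{equation}
\item If $\sigma$ is the identity and $F$ has a bounded continuous derivative, Gaussian integration by parts gives the classical expression $\xi^F(t,x)=\E\big[DF(Y^{t,x})(]t,T])\big]$.
\end{enumerate}
\end{rem}

\subsection{Regularization of the process}\label{S32}

Until the end of Section \ref{S4}, $X$ satisfies \eqref{X} with $N_\gamma(A)\le L$, where $L$ is a constant and $1/2<\gamma<1$. For $n\ge0$ we set
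\[
\delta_n=2^{-n},\qquad\rho_n=\delta_n^\gamma,\qquad\lambda_n=\delta_n^{\gamma-1},\qquad A^n_t=\frac1{\delta_n}\int_{t-\delta_n}^tA_s\,ds .
\]
The process $A^n$ is adapted and $\|A^n-A\|\le L\rho_n$. Its derivative $a^n$ satisfies $|a^n|\le L\lambda_n$.

\begin{dfn}
A \textbf{test process of order $n$} is a progressively measurable $g$ with $|g|\le\lambda_n$ and $\sup_t|\int_0^tg_s\,ds|\le\rho_n$.
\end{dfn}

For example, $(a^{n+1}-a^n)/(3L)$ is a test process of order $n$.

Let $X^n$ solve \eqref{X} with $A^n$ in place of $A$. By the BDG and Gronwall inequalities,
\begin{equation}\label{stab}
\E\|X^n-X\|^p\le C_p\rho_n^p .
\end{equation}
Put $\sigma_n=\sigma(\cdot,X^n)$, $\theta^n=\sigma_n^{-1}a^n$ and $W^n=W+\int_0^\cdot\theta^nds$. Girsanov's theorem gives a probability $\Q^n$ under which $W^n$ is a Brownian motion and $dX^n=\sigma_ndW^n$. By It\^o's representation theorem,
\begin{equation}\label{Vn}
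V^n_t:=u(t,X^n)=u(0,x_0)+\int_0^tZ^n\cdot dW^n=u(0,x_0)+\int_0^t\xi^n\cdot dX^n ,
\end{equation}
where $Z^n=\sigma_n^\top\xi^n$. For fixed $n$, the densities $d\Q^n/d\P$ and $d\P/d\Q^n$ have all moments. Hence $\int_0^T|Z^n|^2dt$ has all moments under $\P$.

\subsection{Technical issues}

The next three lemmas are proved in the Appendix. The first concerns the reference diffusion. Its bound involves the amplitude of the integrator, with no loss coming from its oscillations.

\begin{lem}\label{LA}
Let $0<\alpha\le1$, $F\in\Lip^\alpha$ and $0\le s<t\le T$. Under a probability $\Q$, let $B$ be an $(\F_r)$-Brownian motion on $[s,T]$. Let $Y$ be continuous and adapted, with all moments, and $dY_r=\sigma(r,Y)dB_r$ on $[s,T]$. Write $F(Y)=u(s,Y)+\int_s^T\xi\cdot dY$. Then, for every $p\ge2$:
\begin{description}
\item[a)] $\big\|(\int_s^T|\xi|^2dr)^{1/2}\big\|_{L^p(\Q)}\le C_p$.
\item[b)] If $g$ is progressively measurable, $\int_s^t|g|^2dr\le m^2$ and $\sup_{r\in[s,t]}|\int_s^rg|\le\rho$ for constants $m,\rho$, then
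\[
\Big\|\int_s^t\xi\cdot g\,dr\Big\|_{L^p(\Q)}\le C_p(1+m)\rho^\alpha .
\]
\end{description}
The constant $C_p$ depends only on $p,d,K,T$ and the H\"older constant of $F$.
\end{lem}

The second is an energy inequality with logarithmic dependence on the dimension. In it, $\R^k$ carries the norm $|y|_1=\sum|y_i|$. Matrices carry the operator norm from Euclidean $\R^d$ to $(\R^k,|\cdot|_1)$.

\begin{lem}\label{LE}
Let $D$ be an $\R^k$-valued process with $dD=\zeta\,(dW+\theta\,dt)+f\,dt$, where the coefficients are progressively measurable and $\|\zeta\|_\HH+\|f\|_\HH<\infty$. Suppose that $|\theta|\le\lambda$ with $\lambda\ge1$, and that $\sup_t\E|D_t|_1^2\le\epsilon^2$. Then, with $l=\log(k+7)$ and $C=C(T)$,
\[
\|\zeta\|_\HH\le Cl\epsilon\lambda+C\big(l\epsilon\|f\|_\HH\big)^{1/2}.
\]
\end{lem}

The third controls the anticipating part of the forward increments of $A$.

\begin{lem}\label{LN}
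Suppose that $N_{\gamma'}(A)\le L$ with $1/2<\gamma<\gamma'\le1$. Let $m^\eps_s=\eps^{-1}(A_{s+\eps}-\E[A_{s+\eps}|\F_s])$, using the optional projection. As $\eps\to0$:
\begin{description}
\item[a)] $\int_0^T\varphi\cdot m^\eps ds\to0$ in $L^2$, for each progressively measurable $\varphi$ with $\|\varphi\|_\HH<\infty$.
\item[b)] $N_\gamma(\int_0^\cdot m^\eps ds)\to0$ in probability.
\end{description}
\end{lem}

\section{Estimates related to the regularized processes}\label{S4}

\subsection{H\"older and Lipschitz functionals}

\begin{prop}\label{P1}
Let $0<\alpha\le1$ and $F\in\Lip^\alpha$. For every $n$ and every test process $g$ of order $n$,
\[
\|Z^{n+1}-Z^n\|_\HH+\|\xi^{n+1}-\xi^n\|_\HH\le C\rho_n^\alpha\lambda_n,\qquad\E\Big|\int_0^T\xi^n\cdot g\,dt\Big|\le C\rho_n^\alpha\lambda_n^2 .
\]
\end{prop}

\begin{proof}
Divide $[0,T]$ into at most $C\lambda_n^2$ intervals of length at most $C\lambda_n^{-2}$. We choose them so short that $\int_I|\theta^n|^2\le1/4$ and $\int_I|\theta^{n+1}|^2\le1/4$ on each of them. Fix one, $I=[s,t]$.

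Let $\Q$ have density $\mathcal E(-\int_s^T\theta^n\cdot dW)$, where $\mathcal E$ is the stochastic exponential. Lemma \ref{LA} applies under $\Q$ to $Y=X^n$ and $B=W^n$, and its integrand is $\xi^n$ by \eqref{Vn}. On $\F_t$ the density $d\P/d\Q$ involves only the interval $I$, and its second moment is at most $e^{1/4}$. Therefore $\|U\|_{L^p(\P)}\le C\|U\|_{L^{2p}(\Q)}$ for $\F_t$-measurable $U$. Since $\int_I|g|^2\le C$, we obtain
\begin{equation}\label{win}
\Big\|\Big(\int_I|Z^n|^2dr\Big)^{1/2}\Big\|_{L^4(\P)}\le C,\qquad\Big\|\int_I\xi^n\cdot g\,dr\Big\|_{L^2(\P)}\le C\rho_n^\alpha .
\end{equation}
Summing over $I$ gives the second assertion.

Now put $D=V^{n+1}-V^n$ and $\zeta=Z^{n+1}-Z^n$. By \eqref{Vn},
\begin{align*}
\int_I\zeta\cdot dW={}&D_t-D_s-\int_I\zeta\cdot\theta^{n+1}dr-\int_I\xi^n\cdot(a^{n+1}-a^n)\,dr\\
&-\int_IZ^n\cdot(\sigma_{n+1}^{-1}-\sigma_n^{-1})a^{n+1}dr .
\end{align*}
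We take $L^2(\P)$ norms. The left-hand side has norm $e_I=(\E\int_I|\zeta|^2)^{1/2}$. On the right:
\begin{itemize}
\item $D_t-D_s$ has norm at most $C\rho_n^\alpha$, by \eqref{stab} and the regularity of $u$.
\item The first integral has norm at most $e_I/2$.
\item The second has norm at most $C\rho_n^\alpha$, by \eqref{win}.
\item The third is bounded by $C\|X^{n+1}-X^n\|(\int_I|Z^n|^2)^{1/2}$. Its norm is at most $C\rho_n$, by \eqref{stab} and \eqref{win}.
\end{itemize}
Thus $e_I\le C\rho_n^\alpha$. Moreover $|\xi^{n+1}-\xi^n|\le K|\zeta|+C\|X^{n+1}-X^n\|\,|Z^n|$, so the same bound holds for $\xi^{n+1}-\xi^n$ on $I$. Summing the squares over $I$ completes the proof.
\end{proof}

\subsection{Functionals with a H\"older derivative}

For $\alpha>1$ the bound on a single interval is no longer sufficient. We use instead the martingale generated by the gradient of $F$.

\begin{prop}\label{P2}
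Let $1<\alpha\le2$, $F\in\Lip^\alpha$, and let $\sigma$ be constant. For every $n$ and every test process $g$ of order $n$,
\[
\lambda_n\|\xi^{n+1}-\xi^n\|_\HH+\E\Big|\int_0^T\xi^n\cdot g\,dt\Big|\le C(n+1)^3\big(\rho_n\lambda_n+\rho_n^\alpha\lambda_n^2\big).
\]
\end{prop}

\begin{proof}
After a linear change of coordinates, $\sigma$ is the identity. Then $X^m=x_0+W+A^m$ and $Y^{t,x}=x_{\cdot\wedge t}+B_{\cdot\vee t}-B_t$. Put $\beta=\alpha-1$ and fix $n$.

\emph{Step 1: reduction to finitely many variables.} Let $\pi$ be linear interpolation at the points $t_j=jT/N$, where $N=\delta_n^{-12}$. Then $F\circ\pi$ has the same $\Lip^\alpha$ constants as $F$. The difference $R=F-F\circ\pi$ satisfies $|R(x)|\le C\delta_n^3N_{1/4}(x)$. For $m=n,n+1$, the process $V^m$ associated with $R$ is therefore bounded by $C\delta_n^3$ in $L^2$. By Lemma \ref{LE} with $k=1$, its integrand has $\HH$ norm at most $C\delta_n^3\lambda_n$. Its contribution to the left-hand side of the proposition is thus at most $C\delta_n\le C\rho_n\lambda_n$. So we may assume that $F(x)=f(x_{t_0},\dots,x_{t_N})$.

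\emph{Step 2: the gradient martingale.} Let $\nu^m_t=\E^{\Q^m}[\nabla f(X^m_{t_0},\dots,X^m_{t_N})|\F_t]$. It takes values in $\R^k$, with $k=d(N+1)$, so that $l=\log(k+7)\le C(n+1)$. It is the value at $x=X^m$ of the expectation of $\nabla f$ along $Y^{t,x}$. Hence
\[
|\nu^m_t|_1\le C,\qquad|\nu^{m+1}_t-\nu^m_t|_1\le C\rho_m^\beta .
\]
Write $d\nu^m=\Gamma^m(dW+a^mdt)$ and $h_m=\|\Gamma^m\|_\HH$, with the operator norm of Lemma \ref{LE}. That lemma gives $h_0\le Cl$. We also apply it to
\[
d(\nu^{m+1}-\nu^m)=(\Gamma^{m+1}-\Gamma^m)(dW+a^{m+1}dt)+\Gamma^m(a^{m+1}-a^m)\,dt .
\]
This yields $h_{m+1}\le h_m+Cl\rho_m^\beta\lambda_m+C(l\rho_m^\beta\lambda_mh_m)^{1/2}$, and so
\[
\sqrt{h_{m+1}}\le\sqrt{h_m}+C(l\rho_m^\beta\lambda_m)^{1/2}.
\]
The sequence $\rho_m^\beta\lambda_m$ is geometric. Summing over $m<n$ gives
\begin{equation}\label{Gam}
h_n\le C(n+1)^3(1+\rho_n^\beta\lambda_n).
\end{equation}

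\emph{Step 3: test processes.} For a path $y$ write $\langle\nu,y\rangle=\sum_j\nu_j\cdot y_{t_j}$, where $\nu_j\in\R^d$. The classical Clark--Ocone formula under $\Q^n$ gives $\xi^n_t=\sum_{j:\,t_j>t}\nu^n_{t,j}$. Let $G=\int_0^\cdot g\,ds$. Integrating each term by parts, we get
\begin{equation}\label{ibp}
\langle\nu^n_t,G_{\cdot\wedge t}\rangle=\int_0^t\xi^n\cdot g\,ds+\int_0^tb_s\cdot(dW_s+a^n_sds),
\end{equation}
where $b_s\cdot y=\langle\Gamma^n_sy,G_{\cdot\wedge s}\rangle$ for $y\in\R^d$. In particular $\|b\|_\HH\le\rho_nh_n$. Consequently
\[
\E\Big|\int_0^T\xi^n\cdot g\,dt\Big|\le C\rho_n(1+h_n\lambda_n).
\]
By \eqref{Gam}, this is the required bound.

\emph{Step 4: increments.} Use \eqref{ibp} with $G=A^{n+1}-A^n$, so that $\|b\|_\HH\le C\rho_nh_n$. By Taylor's formula,
\[
D_t=V^{n+1}_t-V^n_t-\langle\nu^n_t,G_{\cdot\wedge t}\rangle
\]
satisfies $|D_t|\le C\rho_n^\alpha$. With $\zeta=\xi^{n+1}-\xi^n-b$, equations \eqref{Vn} and \eqref{ibp} give
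\[
dD=\zeta\cdot(dW+a^{n+1}dt)+b\cdot(a^{n+1}-a^n)\,dt .
\]
Lemma \ref{LE} with $k=1$ yields $\|\zeta\|_\HH\le C(\rho_n^\alpha\lambda_n+\|b\|_\HH)$. Hence $\|\xi^{n+1}-\xi^n\|_\HH\le C(\rho_n^\alpha\lambda_n+\rho_nh_n)$, and we conclude by \eqref{Gam}.
\end{proof}

\subsection{Existence of the integrand along $X$}

\begin{prop}\label{P3}
Let $F\in\Lip^\alpha$ and $\gamma(1+\alpha)>1$. Then the limit in \eqref{xi} exists at $(t,X)$, $dt\otimes\P$-a.e. Moreover $\xi^n\to\xi^F(\cdot,X)$ and $Z^n\to\sigma(\cdot,X)^\top\xi^F(\cdot,X)$ in $\HH$.
\end{prop}

\begin{proof}
If $\alpha>1$, then $F\in\Lip^1$ and $2\gamma>1$. So we may assume that $\alpha\le1$. The sequence $\rho_n^\alpha\lambda_n=\delta_n^{\gamma(1+\alpha)-1}$ decreases geometrically. By Proposition \ref{P1}, $Z^n$ and $\xi^n$ converge in $\HH$ to some $Z$ and $\xi$, with $\|Z^n-Z\|_\HH\le C\rho_n^\alpha\lambda_n$. By \eqref{stab}, $Z=\sigma(\cdot,X)^\top\xi$. It remains to show that $z_{2^{-k}}(t,X)\to Z_t$ a.e.

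For $r=2^{-k}$, let $n=n(k)\ge k$ be the largest integer with $\lambda_n^2r\le1$. Then $r^{-1/2}\le2\lambda_n$. By \eqref{zr} and \eqref{stab},
\[
\|z_r(\cdot,X)-z_r(\cdot,X^n)\|_\HH\le C\rho_n^\alpha\lambda_n .
\]
This is summable in $k$, so the difference tends to zero a.e.

Let $M_r\varphi(t)=r^{-1}\int_t^{(t+r)\wedge T}\varphi_s\,ds$. Under $\Q^n$, $X^n$ is the reference diffusion, so \eqref{Vn} gives $z_r(t,X^n)=\E^{\Q^n}[M_rZ^n(t)|\F_t]$. Since $\lambda_n^2r\le1$, the Girsanov density over $[t,t+r]$ has bounded conditional second moment. Thus
\[
|z_r(t,X^n)-Z_t|^2\le C\,\E\big[|M_r(Z^n-Z)(t)|^2\big|\F_t\big]+C\,\E\big[|M_rZ(t)-Z_t|^2\big|\F_t\big].
\]
The integrals of the first term against $dt\otimes\P$ are summable in $k$. For a.e.\ $t$, the second term tends to zero a.s. This follows from Lebesgue's differentiation theorem and conditional dominated convergence, because $\|\sup_r|M_rZ|\|_\HH<\infty$ by the Hardy--Littlewood inequality.
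\end{proof}

\section{Clark--Ocone formula}\label{S5}

We can now state the representation theorem.

\begin{thm}\label{main}
Let $0<\alpha\le2$, $F\in\Lip^\alpha$ and $X\in\D_\gamma(\sigma)$. If $\alpha>1$, suppose that $\sigma$ is constant.
\begin{enumerate}
\item If $\gamma(1+\alpha)>1$, the limit in \eqref{xi} exists at $(t,X)$, $dt\otimes\P$-a.e., and $\int_0^T|\xi^F(t,X)|^2dt<\infty$ a.s.
\item If $\gamma(2+\alpha)>2$, the forward integral of $\xi^F(\cdot,X)$ with respect to $X$ exists on $[0,T]$, and
\begin{equation}\label{rep}
u(t,X)=u(0,x_0)+\int_0^t\xi^F(s,X)\cdot d^-X_s,\qquad t\in[0,T].
\end{equation}
In particular, $F(X)=\E F(Y^{0,x_0})+\int_0^T\xi^F(s,X)\cdot d^-X_s$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item For $\gamma>2/3$ the theorem covers all Lipschitz functionals. Examples are the maximal drawdown, the maximum of a moving average, and the distance to an arbitrary set of paths.
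\item The integral is proper at $T$. If $F$ is bounded, the wealth \eqref{rep} stays between $\inf F$ and $\sup F$. This differs from the improper representations of \cite{MSV}, whose integrands are built for one given law.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Rename the given exponent $\gamma'$. Choose $\gamma\in\,]1/2,\gamma'[$ satisfying the same strict inequalities.

Stop $A$ when its running $\gamma'$-H\"older seminorm first exceeds $L$, and solve \eqref{X} with the stopped process. The solution coincides with $X$ on $\{N_{\gamma'}(A)\le L\}$, and the probability of this event tends to one as $L\to\infty$. We may therefore assume that $N_{\gamma'}(A)$ is bounded, so that Section \ref{S32} applies. Item 1 is then Proposition \ref{P3}.

We prove item 2, whose hypothesis implies that of item 1. Write $\xi=\xi^F(\cdot,X)$ and $M=\int_0^\cdot\sigma(s,X)dW_s$, and fix $t$. Choose $0<\kappa<\min\{2\gamma-1,\gamma(2+\alpha)-2\}$. Propositions \ref{P1}, \ref{P2} and \ref{P3} give
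\[
\lambda_n\|\xi-\xi^n\|_\HH\le\sum_{m\ge n}\lambda_m\|\xi^{m+1}-\xi^m\|_\HH\le C\delta_n^\kappa .
\]
Together with their bounds on $\int\xi^n\cdot g$, this shows that
\begin{equation}\label{test}
\E\Big|\int_0^t\xi\cdot g\,ds\Big|\le C\delta_n^\kappa
\end{equation}
for every test process $g$ of order $n$. We have used that $g1_{[0,t]}$ is again a test process.

\emph{Step 1: continuity of the integral.} Let $G$ be adapted, with Lipschitz paths, $G_0=0$ and $N_\gamma(G)\le1$. Put $g^n_s=(G_s-G_{s-\delta_n})/\delta_n$. Then $|g^0|\le1$, and $(g^{n+1}-g^n)/3$ is a test process of order $n$. Also $g^n\to\dot G$ in $L^2([0,T])$ a.s. Summing \eqref{test} and using Fatou's lemma, we get
\[
\E\Big|\int_0^t\xi\cdot dG\Big|\le C,
\]
with $C$ independent of $G$.

Now let $G^j$ be adapted processes with Lipschitz paths and $G^j_0=0$. Stopping $G^j$ when its running seminorm exceeds $c>0$, we obtain
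\[
\P\Big(\Big|\int_0^t\xi\cdot dG^j\Big|>\sqrt c\Big)\le\P(N_\gamma(G^j)>c)+C\sqrt c .
\]
Hence, with both limits in probability,
\begin{equation}\label{cont}
N_\gamma(G^j)\to0\quad\Longrightarrow\quad\int_0^t\xi\cdot dG^j\to0 .
\end{equation}

\emph{Step 2: backward regularization.} By \eqref{Vn},
\[
\int_0^t\xi\cdot dA^n=V^n_t-u(0,x_0)-\int_0^tZ^n\cdot dW+\int_0^t(\xi-\xi^n)\cdot a^nds .
\]
The last term is $O(\delta_n^\kappa)$ in $L^1$. By \eqref{stab} and Proposition \ref{P3}, $\int_0^t\xi\cdot dA^n$ converges in probability to
\[
\Lambda_t=u(t,X)-u(0,x_0)-\int_0^t\xi\cdot dM .
\]

\emph{Step 3: forward regularization.} Write $\eps^{-1}(A_{s+\eps}-A_s)=b^\eps_s+m^\eps_s$, with $m^\eps$ as in Lemma \ref{LN}. Then $b^\eps$ is bounded and progressively measurable.

The processes $\int_0^\cdot\eps^{-1}(A_{s+\eps}-A_s)ds$ and $A^n$ converge uniformly to $A$, and their $\gamma'$-H\"older seminorms are bounded. So they converge to $A$ for $N_\gamma$. By Lemma \ref{LN} b),
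\[
N_\gamma\Big(\int_0^\cdot b^\eps ds-A^n\Big)\to0\quad\text{in probability, as }\eps\to0,\ n\to\infty .
\]
By \eqref{cont} and Step 2, $\int_0^t\xi\cdot b^\eps ds\to\Lambda_t$. Lemma \ref{LN} a) then gives
\[
\int_0^t\xi_s\cdot\frac{A_{s+\eps}-A_s}\eps\,ds\to\Lambda_t\quad\text{in probability.}
\]
Finally, by the stochastic Fubini theorem,
\[
\int_0^t\xi_s\cdot\frac{M_{s+\eps}-M_s}\eps\,ds=\int_0^T\Big(\frac1\eps\int_{r-\eps}^r\xi_s1_{[0,t]}(s)\,ds\Big)\cdot dM_r ,
\]
and this tends to $\int_0^t\xi\cdot dM$ in $L^2$. The two limits add up to $u(t,X)-u(0,x_0)$, which is continuous in $t$.
\end{proof}

\section{Applications to the mixed fractional Brownian motion}\label{S6}

In this section $d=1$, $\sigma=1$ and $X=W+B^H$, where $B^H$ is a fractional Brownian motion of index $H\in\,]1/2,1[$ independent of $W$. The filtration is the usual augmentation of the one generated by $X$. We set
\[
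\psi_r(v)=H\big((v+r)^{2H-1}-v^{2H-1}\big),\qquad r,v>0 .
\]

\subsection{The critical index}

The decomposition $W+B^H$ in the joint filtration gives only exponents $\gamma<H$. What matters for us is the decomposition in the filtration of $X$, with exponent $2H-1/2$. For $H\le3/4$ this is at most $1$, and it exceeds $H$ for every $H>1/2$. For $H>3/4$, see \cite{CCK} for the innovation representation and \cite{CK} for the regularity of its drift.

\begin{prop}\label{Pm}
$X\in\D_\gamma(1)$ whenever $1/2<\gamma<\min\{1,2H-1/2\}$.
\end{prop}

\begin{proof}
Choose $\gamma'$ with $\max\{\gamma,2H-1\}<\gamma'<\min\{1,2H-1/2\}$. Then
\[
\psi_r(v)\le\min\{r^{2H-1},rv^{2H-2}\}\le r^{\gamma'}v^{2H-1-\gamma'},
\]
so $\|\psi_r\|_{L^2([0,T])}\le Cr^{\gamma'}$. For a deterministic step function $f$, independence gives $\|f\|_{L^2([0,s])}\le\|\int_0^sf\,dX\|_{L^2(\Omega)}$. Hence
\[
\Big|\E\Big[(X_{s+r}-X_s)\int_0^sf\,dX\Big]\Big|=\Big|\int_0^sf(v)\psi_r(s-v)\,dv\Big|\le Cr^{\gamma'}\Big\|\int_0^sf\,dX\Big\|_{L^2(\Omega)}.
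\]
Gaussian conditional expectations are orthogonal projections. So $\Xi_{s,t}=\E[X_t-X_s|\F_s]$ satisfies $\|\Xi_{s,t}\|_{L^p}\le C_p|t-s|^{\gamma'}$ for all $p$. Also $\E[\Xi_{s,t}-\Xi_{s,v}-\Xi_{v,t}|\F_s]=0$ for $s\le v\le t$.

Under these two conditions, with $\gamma'>1/2$, the stochastic sewing lemma \cite[Theorem 2.1]{Le} provides an adapted process $A$ with $A_0=0$ and
\[
\|A_t-A_s\|_{L^p}\le C_p|t-s|^{\gamma'},\qquad\E[A_t-A_s|\F_s]=\Xi_{s,t}.
\]
By Kolmogorov's criterion, $A$ has a $\gamma$-H\"older version. The process $X-A$ is a continuous martingale. Its quadratic variation is $t$, because $B^H-A$ is H\"older of order larger than $1/2$. It is therefore a Brownian motion.
\end{proof}

\begin{thm}\label{mixed}
Let $0<\alpha\le2$ and $H_c(\alpha)=\frac{6+\alpha}{8+4\alpha}$.
\begin{enumerate}
\item If $H>H_c(\alpha)$, then every $F\in\Lip^\alpha$ satisfies
\[
F(X)=\E F(W)+\int_0^T\xi^F(t,X)\,d^-X_t .
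\]
\item If $1/2<H<H_c(\alpha)$, there is $F\in\Lip_b^\alpha$ for which the conclusion of Theorem \ref{main} fails. If moreover $(2H-1/2)(1+\alpha)>1$, which is automatic for $\alpha\ge1$, then $\xi^F(\cdot,X)$ is well defined and has square integrable paths, but its forward integral does not exist.
\end{enumerate}
\end{thm}

\begin{rem}
Let $1/2<\gamma<2/(2+\alpha)$, and choose $H$ with $\gamma<2H-1/2<2/(2+\alpha)$. Then $X\in\D_\gamma(1)$ and item 2 applies. So the threshold in Theorem \ref{main} is optimal for every $\alpha\in\,]0,2[$.
\end{rem}

\subsection{Optimality}

We set
\[
I_\eps(F)=\int_0^T\xi^F(t,X)\,\frac{X_{t+\eps}-X_t}\eps\,dt .
\]
The counterexample is built from a strategy which alternately gains and loses one unit by trading on the correlation of consecutive increments. It stops when that correlation disappears. Gains and losses occur at two different frequencies, so they cancel in the true wealth but not in $I_\eps$.

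\begin{prop}\label{Pc}
Let $1/2<H<3/4$, $\gamma=2H-1/2$ and $0<\eta<1-\gamma$. For small $\eps$ there is a smooth functional $F_\eps$, depending on finitely many values of the path, with
\[
\sup_x\|D^jF_\eps(x)\|\le C\eps^{-j(\gamma+2\eta)},\qquad j=0,1,2 .
\]
Moreover $\P\big(|I_\eps(F_\eps)|\ge c\,\eps^{2\gamma-2+2\eta}\big)\to1$ for some $c>0$.
\end{prop}

\begin{proof}
\emph{Step 1: quadratic statistics.} Let $m=\lfloor\eps^{1-2\gamma-2\eta}\rfloor$ and $w=2m\eps$. Let $J$ be the largest even integer with $Jw\le T/2$. Then $J$ is of order $\eps^{2\gamma-2+2\eta}$.

For $0\le i<J$, divide $E_i=[iw,(i+1)w[$ into cells of length $\eps_i$, where $\eps_i=\eps$ for even $i$ and $\eps_i=2\eps$ for odd $i$. Put
\[
c_i=(w/\eps_i-1)(2^{2H-1}-1)\eps_i^{2H}.
\]
On the first cell of $E_i$ let $k_t(x)=0$. On any other cell, let $k_t(x)$ be the increment of $x$ over the preceding cell, divided by $c_i$. Define
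\[
S_i(x)=\int_{E_i}k_t(x)\,dx_t,\qquad S_i'=\int_{E_i}k_t(X)\frac{X_{t+\eps}-X_t}\eps\,dt .
\]
Thus $c_iS_i(x)$ is the sum of the products of consecutive increments of $x$ in $E_i$.

Let $X^{(t)}=X_{\cdot\wedge t}+B_{\cdot\vee t}-B_t$, with $B$ independent of $X$. It has the law of $W+B^H_{\cdot\wedge t}$, and $X^{(T)}=X$. The covariance density of $B^H$ is positive. So the mean of $S_i(X^{(t)})$ lies in $[0,1]$. It equals $1$ if $t\ge(i+1)w$, and $0$ if $t\le iw$. By scaling,
\[
\E S_i'=\mu(\eps/\eps_i),\qquad\mu(a)=\frac{\int_0^1\!\int_0^1\psi_1(y+az)\,dz\,dy}{\int_0^1\psi_1(y)\,dy}.
\]
Since $\psi_1$ is strictly decreasing, $0<\mu(1)<\mu(1/2)<1$. We put $\Delta=\mu(1/2)-\mu(1)$ and $\kappa=\Delta/20$.

Both $c_iS_i(X^{(t)})$ and $c_iS_i'$ are sums $\sum_jU_jU_j'$ of at most $2m$ products of centered Gaussian variables. Each factor is the integral of a function with values in $[0,1]$, supported within $4\eps$ of the $j$-th cell. The covariance between factors with indices $j$ and $j'$ is therefore at most $C\eps(1+|j-j'|)^{2H-2}$. These bounds are square summable, because $H<3/4$. By Wick's formula, the variances of $S_i(X^{(t)})$ and $S_i'$ are at most
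\[
Cm\eps^2/c_i^2\le Cm^{-1}\eps^{1-2\gamma}\le C\eps^{2\eta}.
\]
All moments are equivalent on the second Wiener chaos \cite[Theorem 5.10]{Ja}. Hence, outside an event of probability $O(\eps^N)$ for every $N$, uniformly in $t$:
\begin{equation}\label{good}
\begin{gathered}
\text{all }S_i(X^{(t)})\text{ and }S_i'\text{ are within }\kappa/2\text{ of their means,}\\
\text{and }|X^{(t)}_{(j+1)\eps}-X^{(t)}_{j\eps}|\le\tfrac12\eps^{1/2-\eta}\text{ for all }j .
\end{gathered}
\end{equation}

\emph{Step 2: the strategy.} Fix a smooth $\phi:\R\to[0,1]$, equal to $0$ below $1/3$ and to $1$ above $2/3$. Fix a smooth $\tau:\R\to[-3,3]$ with $\tau(v)=v$ on $[-2,2]$. For $s\in\R^J$ put $s_{-1}=1$, $v_0=0$ and
\[
v_{i+1}=v_i+\phi(s_{i-1})\big((-1)^i-\tau(v_i)\big)s_i .
\]
Let $\Phi(x)$ be the value of $v_J$ at $s=(S_i(x))_i$. Then $|\Phi|\le4\sum_i|S_i|$. Also $\Phi(x)=\int_0^T\bar k_t(x)\,dx_t$, where
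\[
\bar k_t=\phi(S_{i-1})\big((-1)^i-\tau(v_i)\big)k_t\quad\text{on }E_i,
\]
and $\bar k_t=0$ for $t\ge Jw$. This strategy is constant on each $[j\eps,(j+1)\eps[$, where it is determined by the path up to time $j\eps$.

Call $s$ \emph{admissible} if all $|s_i|\le2$ and, for some $i_0\le J$,
\[
|s_i-1|\le\kappa\ \text{ for }i<i_0,\qquad|s_i|\le\kappa\ \text{ for }i>i_0 .
\]
Near an admissible point, induction gives, for $i<i_0$,
\begin{equation}\label{contr}
v_{i+1}-(-1)^i=(1-s_i)\big(v_i-(-1)^i\big).
\end{equation}
At the point itself $|v_{i+1}-(-1)^i|\le3\kappa$. Equip $\R^J$ with the maximum norm. Differentiating \eqref{contr} gives
\[
\|Dv_{i+1}\|\le\kappa\|Dv_i\|+3,\qquad\|D^2v_{i+1}\|\le\kappa\|D^2v_i\|+2\|Dv_i\| .
\]
The steps $i_0$ and $i_0+1$ are fixed smooth functions of bounded arguments. For $i\ge i_0+2$, we have $v_{i+1}=v_i$ near the point. Therefore $v_J$ and its first two derivatives are bounded at admissible points, uniformly in $J$.

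\emph{Step 3: the cutoff.} Let $\mathcal L=(\{1\}\times[0,1])\cup([0,1]\times\{0\})$. Choose a smooth $g:\R^2\to[0,1]$ which vanishes within distance $\kappa/2$ of $\mathcal L$ and equals $1$ at distance at least $\kappa$, for the maximum norm. Choose a smooth $g_0:\R\to[0,1]$ which vanishes on $[-1/2,1/2]$ and equals $1$ outside $]-1,1[$. For an integer $p\ge1/\eta$, put
\[
\Pi(x)=\sum_{i=0}^{J-2}g\big(S_i(x),S_{i+1}(x)\big)^p+\sum_{0\le j<2mJ}g_0\big(\eps^{\eta-1/2}(x_{(j+1)\eps}-x_{j\eps})\big)^p .
\]
Let $\chi$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1/2,\infty[$. We define $F_\eps=\chi(\Pi)\Phi$.

Suppose that $\Pi(x)<1$. Then each pair $(S_i,S_{i+1})$ is within $\kappa$ of $\mathcal L$, so $|S_i-1|\le\kappa$ or $|S_{i+1}|\le\kappa$. It follows that $(S_i(x))_i$ is admissible. The increments of $x$ on the grid are at most $\eps^{1/2-\eta}$, so
\[
\|DS_i(x)\|\le Cm\eps^{1/2-\eta}/c_i\le C\eps^{-\gamma-\eta},\qquad\|D^2S_i\|\le Cm/c_i\le C\eps^{-2\gamma}.
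\]
Write $\Pi=\sum y^p$; the sum has at most $C/\eps$ terms. H\"older's inequality gives $\sum y^{p-1}\le C\eps^{-\eta}$ and $\sum y^{p-2}\le C\eps^{-2\eta}$. Hence $\|D^j\Pi(x)\|\le C\eps^{-j(\gamma+2\eta)}$ for $j=1,2$. With Step 2, this proves the bounds on $F_\eps$.

\emph{Step 4: the regularized integral.} Let $R=F_\eps-\Phi$. For every $t$, each pair of consecutive means of the $S_i(X^{(t)})$ lies in $\mathcal L$. So on the event \eqref{good} we have $\Pi(X^{(t)})=0$, and $R(X^{(t)})=0$. The fourth moments of $R(X^{(t)})$ grow at most polynomially in $1/\eps$. Thus $\sup_t\E R(X^{(t)})^2=O(\eps^N)$ for every $N$.

Let $t<Jw$, let $t^+$ be the first multiple of $\eps$ after $t$, and let $r<t^+-t$. The function $z_r$ associated with $\Phi$ equals $\bar k_t$, by the It\^o isometry. The functional $R$ depends only on grid values, and the conditional mean of $B_{t+r}-B_t$ given those values is $r(B_{t^+}-B_t)/(t^+-t)$. Therefore
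\[
\xi^{F_\eps}(t,x)=\bar k_t(x)+\frac{\E[R(Y^{t,x})(B_{t^+}-B_t)]}{t^+-t},
\]
while $\xi^{F_\eps}=0$ for $t\ge Jw$. At $x=X$, the last term has $L^2$ norm $(t^+-t)^{-1/2}O(\eps^N)$ for every $N$. Its contribution to $I_\eps(F_\eps)$ tends to zero in $L^1$.

The contribution of $\bar k$ is $\sum_i\phi(S_{i-1})((-1)^i-\tau(v_i))S_i'$. Consider the event \eqref{good} with $t=T$. By \eqref{contr}, the term of index $i\ge1$ is within $6\kappa$ of $2(-1)^i\mu(\eps/\eps_i)$. The sum is then at most $-J\Delta+6\kappa J+C$, which is below $-J\Delta/2$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
The inequality $H>H_c(\alpha)$ is equivalent to $(2H-1/2)(2+\alpha)>2$. So item 1 follows from Proposition \ref{Pm} and Theorem \ref{main}.

For item 2 put $\gamma=2H-1/2$, so that $\gamma(2+\alpha)<2$. Suppose that, for every $F\in\Lip^\alpha_b$, the limit \eqref{xi} exists a.e.\ along $X$, has integrable paths, and $I_\eps(F)$ converges in probability. We use the Banach--Steinhaus and closed graph theorems for complete metrizable vector spaces \cite[II.1, II.2]{DS}.

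The maps $F\mapsto z_r(\cdot,X)$ are continuous from $\Lip^\alpha_b$ to $L^0(dt\otimes\P)$. Hence so is their pointwise limit $F\mapsto\xi^F(\cdot,X)$. By the closed graph theorem, this limit is continuous with values in $L^0(\Omega;L^1([0,T]))$. So each $I_\eps:\Lip^\alpha_b\to L^0(\Omega)$ is continuous. Along $\eps=1/k$ these maps converge pointwise, and are therefore equicontinuous. Thus the variables $I_{1/k}(F)$, with $F$ in the unit ball, are bounded in probability.

On the other hand, by interpolation, the functionals $\eps^{\alpha(\gamma+2\eta)}F_\eps$ of Proposition \ref{Pc} are bounded in $\Lip^\alpha_b$. With probability tending to one, their images under $I_\eps$ have modulus at least
\[
c\,\eps^{\gamma(2+\alpha)-2+2\eta(1+\alpha)}.
\]
For small $\eta$ this tends to infinity, a contradiction.

If $\gamma(1+\alpha)>1$, Proposition \ref{Pm} and item 1 of Theorem \ref{main} give the existence and integrability of $\xi^F(\cdot,X)$ for every $F$. It is then the convergence of $I_\eps(F)$ which fails.
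\end{proof}

\appendix
\section{Appendix: Proofs of some technical results}

\begin{proof}[Proof of Lemma \ref{LA}]
Expectations are taken under $\Q$, and we may assume that the H\"older constant of $F$ is $1$. The representation exists because $F(Y)$ is a function of $Y_{\cdot\wedge s}$ and of the increments of $B$ after $s$. By \eqref{flow}, $F(Y)-u(s,Y)$ has bounded moments, and a) follows from the BDG inequality. We prove b), first for $\alpha=1$.

\emph{Step 1.} Let $r\in[s,T]$. Let $g$ be bounded and progressively measurable, with $G=\int_r^\cdot g$ bounded by $1$. We claim that
\begin{equation}\label{dual}
\Big|\E\Big[\int_r^T\xi\cdot g\,dv\,\Big|\,\F_r\Big]\Big|\le C .
\end{equation}
For $c>0$, let $\Q_c$ have density $\mathcal E_c=\mathcal E(c\int_r^T\sigma^{-1}g\cdot dB)$ with respect to $\Q$. Under $\Q_c$ we have $dY=\sigma(v,Y)dB^c+c\,dG$ on $[r,T]$, where $B^c$ is a Brownian motion. Let $\tilde Y$ equal $Y$ on $[0,r]$, and solve the reference equation driven by $B^c$ afterwards. Then
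\[
\E^{\Q_c}[F(\tilde Y)|\F_r]=u(r,Y)=\E[F(Y)|\F_r].
\]
Gronwall's inequality gives $\E^{\Q_c}[\|Y-\tilde Y\|^2|\F_r]\le Cc^2$. Hence $|\E[(\mathcal E_c-1)F(Y)|\F_r]|\le Cc$. As $c\to0$, $(\mathcal E_c-1)/c$ converges in $L^2$ to $\int_r^T\sigma^{-1}g\cdot dB$. The It\^o isometry gives \eqref{dual}.

\emph{Step 2.} Let $s=t_0<\dots<t_k=t$ be a uniform partition of mesh $h$, and write $\E_j=\E[\,\cdot\,|\F_{t_j}]$. For $j<k$ put
\[
\eta_j=\E_j\Big[\frac1h\int_{t_j}^{t_{j+1}}\xi\,dr\Big],\qquad v_j=\eta_j-\E_j\eta_{j+1},\qquad d_j=\eta_{j+1}-\E_j\eta_{j+1},
\]
with $\eta_k=0$. If $c_{i-1}=0$, summation by parts gives
\begin{equation}\label{abel}
\sum_{j=i}^{k-1}\eta_j\cdot(c_j-c_{j-1})=\sum_{j=i}^{k-1}c_j\cdot(v_j-d_j).
\end{equation}
Take $c_j=v_j/|v_j|$ for $j\ge i$, with $0/0=0$. Let $g=(c_j-c_{j-1})/h$ on $[t_j,t_{j+1}[$, and $g=0$ after $t$. The primitive of $g$ is bounded by $1$. So \eqref{dual} with $r=t_i$ and \eqref{abel} yield
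\[
\E_i\sum_{j\ge i}|v_j|\le C\qquad\text{for every }i .
\]
Expanding the power and conditioning successively, we get $\E(\sum_j|v_j|)^p\le p!\,C^p$ for every integer $p$. Also $\eta_0=\E_0\sum_jv_j$ is bounded. Hence $\sum_jd_j=\sum_jv_j-\eta_0$ is bounded in every $L^p$, uniformly in the partition.

Now let $g$ be as in b). Take $i=0$ and $c_j=\int_s^{t_j}g$ in \eqref{abel}. Then $|c_j|\le\rho$, and Burkholder's inequalities give
\[
\Big\|\sum_j\eta_j\cdot(c_j-c_{j-1})\Big\|_{L^p}\le C_p\rho .
\]
The step process with values $\eta_j$ is the orthogonal projection of $\xi$ onto the adapted step processes. So it converges to $\xi$ in $L^2(dr\otimes\Q)$ as $h\to0$. The step process with values $(c_j-c_{j-1})/h$ converges to $g$ in the same space. By Fatou's lemma, $\|\int_s^t\xi\cdot g\,dr\|_{L^p}\le C_p\rho$.

\emph{Step 3.} For $\alpha<1$ put $F'(x)=\inf_y\{F(y)+\rho^{\alpha-1}\|x-y\|\}$. This functional is $\rho^{\alpha-1}$-Lipschitz, and $0\le F-F'\le\rho^\alpha$. Split $\xi=\xi'+\xi''$ accordingly. By Step 2, $\xi'$ contributes at most $C_p\rho^\alpha$. By the BDG and Cauchy--Schwarz inequalities, $\xi''$ contributes at most $C_pm\rho^\alpha$.
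\end{proof}

\begin{proof}[Proof of Lemma \ref{LE}]
Let $q=1+1/l\in\,]1,2[$, so that $|y|_q\le|y|_1\le3|y|_q$ on $\R^k$. The $2$-uniform convexity of $\ell^q$ \cite{BCL} gives
\[
|y+z|_q^2\ge|y|_q^2+2\langle\mathcal J(y),z\rangle+(q-1)|z|_q^2 .
\]
Here $\mathcal J(y)$ is the gradient of $\frac12|\cdot|_q^2$, and its dual norm is $|y|_q$. Apply this to $y=D_{t_j}$ and $z=D_{t_{j+1}}-D_{t_j}$ along a partition. Sum over $j$ and take expectations. The stochastic integrals in the linear terms have mean zero, so
\[
\frac1l\,\E\sum_j|D_{t_{j+1}}-D_{t_j}|_q^2\le\epsilon^2+2\sqrt T\,\epsilon\big(\lambda\|\zeta\|_\HH+\|f\|_\HH\big).
\]
As the mesh tends to zero, the expectation on the left converges to $\E\int_0^T|\zeta_tG|_q^2dt$, where $G$ is an independent standard Gaussian vector in $\R^d$. Indeed, the drift is negligible, the claim is clear for step processes $\zeta$, and it extends by the It\^o isometry since $k$ is fixed. By Jensen's inequality, the limit is at least $\|\zeta\|_\HH^2/9$. Solving the resulting quadratic inequality gives the lemma.
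\end{proof}

\begin{proof}[Proof of Lemma \ref{LN}]
We have $|m^\eps_s|\le2L\eps^{\gamma'-1}$ and $\E[m^\eps_s|\F_s]=0$. Extend $\varphi$ by zero after $T$, and let $U_j=\int_{j\eps}^{(j+1)\eps}\varphi\cdot m^\eps ds$. This variable is $\F_{(j+2)\eps}$-measurable, has zero mean given $\F_{j\eps}$, and satisfies
\[
|U_j|^2\le C\eps^{2\gamma'-1}\int_{j\eps}^{(j+1)\eps}|\varphi|^2ds .
\]
The even and the odd indices thus form two martingale difference sequences. By Burkholder's inequality,
\[
\Big\|\int_0^T\varphi\cdot m^\eps ds\Big\|_{L^p}\le C_p\,\eps^{\gamma'-1/2}\Big\|\Big(\int_0^T|\varphi|^2ds\Big)^{1/2}\Big\|_{L^p}.
\]
This proves a). Taking for $\varphi$ a constant vector times $1_{[s,t]}$, we get, for $\gamma<\gamma''<\gamma'$,
\[
\Big\|\int_s^tm^\eps dr\Big\|_{L^p}\le C_p\min\big\{\eps^{\gamma'-1/2}|t-s|^{1/2},\ \eps^{\gamma'-1}|t-s|\big\}\le C_p\,\eps^{\gamma'-\gamma''}|t-s|^{\gamma''}.
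\]
Kolmogorov's criterion with large $p$ gives b).
\end{proof}

\end{document}
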